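\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\BK}{\mathfrak{B}_{\mathbf{K}}(T)}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title[Integer symplectic matrices in boxes]{An elementary count of integer symplectic matrices in boxes}
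\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Wurzinger's theorem that every box of side length $2T$ contains $O(T^{m(m+1)+\varepsilon})$ integer symplectic matrices of size $2m$. A separate supplement removes the $\varepsilon$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $m\ge1$, on which all implied constants are allowed to depend, and put
\[
\Sp_m(\R)=\{U\in\R^{2m\times 2m}: U^t\Omega\,U=\Omega\},
\qquad
\Omega=\begin{pmatrix}0&I_m\\-I_m&0\end{pmatrix}.
\]
The matrices in this group with integer entries form the subgroup $\Sp_m(\Z)$. Given $\mathbf{K}\in\R^{2m\times2m}$, let $\BK$ be the box of matrices whose entries differ from the corresponding entries of $\mathbf{K}$ by at most $T$. Answering a question of Shparlinski, Wurzinger \cite[Theorem~1.1]{wurzinger} obtained the following estimate for
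\[
N_m(\BK)=\#\big(\Sp_m(\Z)\cap\BK\big).
\]

\begin{theorem}[Wurzinger]\label{thm:main}
Let $\varepsilon>0$. For all $T\ge1$ and all $\mathbf{K}\in\R^{2m\times 2m}$,
\[
N_m(\BK)\ll_\varepsilon T^{m(m+1)+\varepsilon},
\]
with an implied constant independent of $\mathbf{K}$.
\end{theorem}

Our purpose is to give a simpler proof, which needs only linear algebra of lattices and Minkowski's convex body theorem. It occupies Sections~\ref{sec:prelim}--\ref{sec:upper}. In Section~\ref{sec:sharp}, which plays no part in that proof, we add a volume argument to obtain a stronger result.

\begin{theorem}\label{thm:sharp}
For all $T\ge1$ and all $\mathbf{K}\in\R^{2m\times 2m}$,
\[
N_m(\BK)\ll T^{m(m+1)},
\]
with an implied constant depending only on $m$.
\end{theorem}

No further saving is possible. By a theorem of Maucourant \cite{maucourant}, specialised in \cite[Theorem~1.2]{wurzinger}, the count for $\mathbf{K}=\mathbf{0}$ is asymptotic to a positive multiple of $T^{m(m+1)}$.

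The corresponding problem for $n\times n$ integer matrices of given determinant is older. For centred boxes, the order of magnitude is $T^{n^2-n}$ if the determinant is nonzero, by Duke--Rudnick--Sarnak \cite{drs}, and $T^{n^2-n}\log T$ if it is zero, by Katznelson \cite{katznelson}. Shparlinski \cite{shparlinski} proved the bound $O(T^{n^2-n}\log T)$ for arbitrary centres. As $\Sp_1(\Z)=\SL_2(\Z)$, his result covers the case $m=1$ of Theorem~\ref{thm:main}.

For $m\ge2$, the only earlier proof known to us is the one in \cite{wurzinger}. It splits the lattice generated by the first $m$ columns into short and long directions. The two parts are counted separately in dyadic ranges of successive minima, using the work of Franke--Manin--Tschinkel \cite{fmt} on rational points of flag varieties. The proof below needs neither the splitting, nor successive minima, nor \cite{fmt}.

\subsection*{Proof strategy}
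Write $U=(\x_1\,\cdots\,\x_m\ \y_1\,\cdots\,\y_m)$. We translate the columns to the origin one at a time, in the interleaved order
\[
\x_1,\ \y_1,\ \x_2,\ \y_2,\ \ldots,\ \x_m,\ \y_m.
\]
This replaces $U$, injectively, by integer vectors $\uu_1,\ldots,\uu_{2m}$ of length $O(T)$ that span an isotropic subspace. Isotropy alone is too weak, since a single Lagrangian subspace can contain $\gg T^{2m^2}$ such tuples. However, $\uu_1,\ldots,\uu_{2k}$ stay inside the span of $\x_1,\y_1,\ldots,\x_k,\y_k$, which is a symplectic space of dimension $2k$. Therefore
\begin{equation}\label{eq:rank}
\dim\spn(\uu_1,\ldots,\uu_{2k})\le k\qquad\text{for }k=1,\ldots,m.
\end{equation}
This is the key observation, and after it the centre $\mathbf{K}$ is no longer involved.

By \eqref{eq:rank}, there is a flag $\Lambda_1\subset\cdots\subset\Lambda_m$ of isotropic lattices with $\rank\Lambda_k=k$ and $\uu_{2k-1},\uu_{2k}\in\Lambda_k$. If the flags are chosen suitably, each accounts for
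\[
\ll\prod_{k=1}^m\Big(\frac{T^k}{\det\Lambda_k}\Big)^2=\frac{T^{m(m+1)}}{(\det\Lambda_1\cdots\det\Lambda_m)^2}
\]
tuples. It remains to show that the sum of $(\det\Lambda_1\cdots\det\Lambda_m)^{-s}$ over all flags converges for $s>2$. We do this by varying one member of the flag at a time, which is a question about lattices of rank two.

Several ingredients come from earlier work. The translation procedure, a compression in the sense of extremal combinatorics, is taken from the proof of \cite[Proposition~3.3]{wurzinger}, where it is applied to isotropic tuples of at most $m$ vectors. Isotropic flags and their heights also appear in \cite[\S3.1]{wurzinger}. What is new is to translate the whole symplectic matrix, in an order that produces \eqref{eq:rank}. These inequalities mirror King's condition on symplectic tableaux \cite{king}. Counting matrices of small rank by summing over lattices follows Katznelson \cite{katznelson}. The convergence statement is a known case of Godement's criterion for Eisenstein series (see \cite{borel,fmt}). Our proof of it is modelled on the exchange step of the LLL algorithm \cite{lll}, of which symplectic versions are given in \cite{ghn,romano_thorne}.

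\section{Preliminaries}\label{sec:prelim}

Spans are taken over $\R$, and $\|\cdot\|$ is the Euclidean length.

\subsection{Geometry of numbers}
The facts in this subsection are classical; see \cite{cassels} and \cite[\S2]{schmidt}. By Minkowski's convex body theorem, a lattice $\Lambda$ of rank $r\ge1$ contains a vector $\vv$ with
\begin{equation}\label{eq:minkowski}
0<\|\vv\|\le\sqrt{r}\,(\det\Lambda)^{1/r}.
\end{equation}

A lattice $\Lambda\subseteq\Z^{2m}$ is \emph{primitive} if $\Lambda=\spn(\Lambda)\cap\Z^{2m}$. Such a lattice is determined by the exterior product of a basis, which is an integer vector of length $\det\Lambda$. Hence there are only finitely many primitive lattices of bounded determinant. The zero lattice has determinant $1$.

For primitive lattices $\Lambda\subseteq\Gamma$, we identify $\Gamma/\Lambda$ with the projection of $\Gamma$ to the Euclidean orthogonal complement of $\Lambda$. This is a lattice of determinant $\det\Gamma/\det\Lambda$. The primitive lattices $\Lambda'$ with $\Lambda\subset\Lambda'\subseteq\Gamma$ and $\rank\Lambda'=\rank\Lambda+1$ correspond bijectively to the pairs $\pm\vv$ of primitive vectors of $\Gamma/\Lambda$, through
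\begin{equation}\label{eq:extend}
\Lambda'/\Lambda=\Z\vv,\qquad\det\Lambda'=\|\vv\|\det\Lambda.
\end{equation}

\subsection{Symplectic geometry}
Put $\omega(\x,\y)=\x^t\Omega\,\y$. A subspace or lattice is \emph{isotropic} if $\omega$ vanishes identically on it. If $\omega$ is non-degenerate on a subspace $W$ of dimension $2k$, then isotropic subspaces of $W$ have dimension at most $k$.

For a primitive lattice $\Lambda$, let
\[
\Lambda^\omega=\{\x\in\Z^{2m}:\omega(\x,\y)=0\text{ for all }\y\in\Lambda\}.
\]
This is a primitive lattice of rank $2m-\rank\Lambda$, and
\begin{equation}\label{eq:duality}
\det\Lambda^\omega=\det\Lambda.
\end{equation}
Indeed, the integer vectors perpendicular to $\Lambda$ form the dual lattice of $\Z^{2m}/\Lambda$. This dual lattice has determinant $\det\Lambda$, and the isometry $\Omega\in\GL_{2m}(\Z)$ maps it onto $\Lambda^\omega$. Finally, if $\Lambda$ is isotropic and $\x\in\Z^{2m}$, then $\Lambda+\Z\x$ is isotropic exactly when $\x\in\Lambda^\omega$, because $\omega(\x,\x)=0$.

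\section{Counting isotropic flags and tuples}\label{sec:counting}

We first sum over flags, and then use the result to count the isotropic tuples that satisfy \eqref{eq:rank}.

\subsection{Counting isotropic flags}
By a \emph{flag} we mean a chain $F=(\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_m)$ of primitive isotropic lattices in $\Z^{2m}$ with $\rank\Lambda_k=k$. We write
\[
d_k=\det\Lambda_k,\qquad a_k=d_k/d_{k-1},\qquad H(F)=d_1\cdots d_m,
\]
and call $H(F)$ the \emph{height} of $F$. By \eqref{eq:extend}, $a_k$ is the length of a generator of $\Lambda_k/\Lambda_{k-1}$.

\begin{proposition}\label{prop:flags}
For every $s>2$, the sum of $H(F)^{-s}$ over all flags $F$ converges.
\end{proposition}

\begin{proof}
Let $P$ be a lattice of rank two whose shortest nonzero vector has length $\lambda$. The open discs of radius $\lambda/2$ about its points are disjoint, so $P$ has at most $(2t+1)^2$ vectors of length at most $t\lambda$. Since $s>2$, we can therefore fix $C=C(m,s)\ge1$ such that, for every such $P$,
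\begin{equation}\label{eq:tail}
\sum_{\vv\in P,\ \|\vv\|>C\lambda}\|\vv\|^{-s}\le\frac{\lambda^{-s}}{2m}.
\end{equation}

Extend each flag by $\Lambda_{m+1}=\Lambda_{m-1}^\omega$, a lattice of rank $m+1$. By \eqref{eq:duality} we have $d_{m+1}=d_{m-1}$, and so $a_{m+1}=1/a_m$. For $1\le k\le m$, the lattice $P_k=\Lambda_{k+1}/\Lambda_{k-1}$ has rank two and determinant $a_ka_{k+1}$. Let $\lambda(P_k)$ be the length of its shortest nonzero vector, and call $F$ \emph{$k$-reducible} if $a_k>C\lambda(P_k)$. We shall bound the finite sums
\[
S(B)=\sum_{H(F)\le B}H(F)^{-s}
\]
independently of $B$.

Suppose that $F$ is not $k$-reducible for any $k$. Then \eqref{eq:minkowski} gives $a_k^2\le2C^2a_ka_{k+1}$, that is, $a_k\le2C^2a_{k+1}$ for $1\le k\le m$. The case $k=m$ reads $a_m^2\le 2C^2$, and the other cases then bound $a_{m-1},\ldots,a_1$ in turn. Thus $H(F)\le B_0$ for some $B_0=B_0(m,s)$.

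Next fix $k$, and put two flags in the same class if their members $\Lambda_i$ agree for all $i\le m$ with $i\ne k$. The lattice $P_k$ is constant on a class. By \eqref{eq:extend}, the flags in the class correspond bijectively to the pairs $\pm\vv$ of primitive vectors of $P_k$; isotropy of $\Lambda_k$ is automatic, also for $k=m$. Within the class, $H(F)$ is proportional to $a_k=\|\vv\|$. So if $F_0$ is a flag of least height in the class, then by \eqref{eq:tail} the sum of $H(F)^{-s}$ over the $k$-reducible flags of the class is at most $H(F_0)^{-s}/(2m)$. Summing over the classes with $H(F_0)\le B$, we see that the $k$-reducible flags contribute at most $S(B)/(2m)$ to $S(B)$.

As there are $m$ values of $k$, we obtain $S(B)\le S(B_0)+\frac12S(B)$. Hence $S(B)\le2S(B_0)$ for all $B$.
\end{proof}

\subsection{Counting tuples with rank conditions}
Let $R\ge\sqrt{2m}$. We denote by $\mathcal{Z}(R)$ the set of tuples $(\uu_1,\ldots,\uu_{2m})$ of vectors in $\Z^{2m}$ of length at most $R$ that span an isotropic subspace and satisfy \eqref{eq:rank}.

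\begin{proposition}\label{prop:tuples}
For every $\varepsilon>0$, we have $\#\mathcal{Z}(R)\ll_\varepsilon R^{m(m+1)+\varepsilon}$.
\end{proposition}

Let $\mathcal{F}(R)$ be the set of flags with $a_1,\ldots,a_m\le R$. We say that a flag is \emph{adapted} to a tuple if, for each $j$, the lattice $\spn(\uu_1,\ldots,\uu_j)\cap\Z^{2m}$ is one of $\Lambda_0,\ldots,\Lambda_m$. For a tuple in $\mathcal{Z}(R)$, this and \eqref{eq:rank} imply that
\begin{equation}\label{eq:inflag}
\uu_{2k-1},\uu_{2k}\in\Lambda_k\qquad\text{for }k=1,\ldots,m.
\end{equation}

\begin{lemma}\label{lem:adapted}
Every tuple in $\mathcal{Z}(R)$ has an adapted flag in $\mathcal{F}(R)$.
\end{lemma}

\begin{proof}
Delete each $\uu_j$ that lies in the span of its predecessors, and call the remaining vectors $\z_1,\ldots,\z_r$, in their original order. For $0\le k\le r$, put $\Lambda_k=\spn(\z_1,\ldots,\z_k)\cap\Z^{2m}$. For $1\le k\le r$ the image of $\z_k$ in $\Lambda_k/\Lambda_{k-1}$ is nonzero, so $a_k\le\|\z_k\|\le R$.

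For $k=r+1,\ldots,m$ in turn, define $\Lambda_k$ by $\Lambda_k/\Lambda_{k-1}=\Z\vv$, where $\vv$ is a shortest nonzero vector of $\Lambda_{k-1}^\omega/\Lambda_{k-1}$. Then $\Lambda_k$ is primitive and isotropic. By \eqref{eq:duality}, the lattice $\Lambda_{k-1}^\omega/\Lambda_{k-1}$ has determinant $1$, so \eqref{eq:minkowski} gives $a_k=\|\vv\|\le\sqrt{2m}\le R$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $F\in\mathcal{F}(R)$ and $0\le k\le m$. Any translate of $\Lambda_k$ contains at most $(3R)^k/d_k$ vectors of length at most $R$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k\ge1$, a translate of $\Lambda_k$ is a union of translates of $\Lambda_{k-1}$, lying in parallel hyperplanes spaced $a_k$ apart. At most $1+2R/a_k\le3R/a_k$ of these hyperplanes meet the ball of radius $R$ about the origin. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tuples}]
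The two lemmas and \eqref{eq:inflag} give
\[
\#\mathcal{Z}(R)\le\sum_{F\in\mathcal{F}(R)}\prod_{k=1}^m\Big(\frac{(3R)^k}{d_k}\Big)^2
=(3R)^{m(m+1)}\sum_{F\in\mathcal{F}(R)}H(F)^{-2}.
\]
Each $F\in\mathcal{F}(R)$ has $H(F)\le R^{m^2}$, and hence $H(F)^{-2}\le R^\varepsilon H(F)^{-2-\varepsilon/m^2}$. Now apply Proposition~\ref{prop:flags} with $s=2+\varepsilon/m^2$.
\end{proof}

\section{The bound for an arbitrary box}\label{sec:upper}

Put $\mathcal{A}=\Sp_m(\Z)\cap\BK$ and $R=2\sqrt{2m}\,T$, so that corresponding columns of two matrices in $\mathcal{A}$ are at distance at most $R$. We construct an injection from $\mathcal{A}$ to $\mathcal{Z}(R)$.

\subsection{Associating isotropic tuples to symplectic matrices}
Given a matrix $U=(\x_1\,\cdots\,\x_m\ \y_1\,\cdots\,\y_m)$ in $\mathcal{A}$, write
\[
(\cc_1,\ldots,\cc_{2m})=(\x_1,\y_1,\ldots,\x_m,\y_m),\qquad W_k=\spn(\cc_1,\ldots,\cc_{2k}).
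\]
Since $U$ is symplectic, $\omega$ is non-degenerate on $W_k$, and
\begin{equation}\label{eq:W}
W_k=\{\x\in\R^{2m}:\omega(\x,\cc_i)=0\text{ for all }i>2k\}.
\end{equation}

We define integer vectors $\uu_j=\uu_j(U)$ for $j=1,\ldots,2m$ in turn. Suppose that $\uu_1,\ldots,\uu_{j-1}$ have been defined for every matrix in $\mathcal{A}$. Partition $\mathcal{A}$ into \emph{$j$-classes} according to the value of
\[
(\uu_1,\ldots,\uu_{j-1},\cc_{j+1},\ldots,\cc_{2m}),
\]
and choose one representative of each class. If $U'$ represents the $j$-class of $U$, set
\[
\uu_j(U)=\cc_j(U)-\cc_j(U').
\]

\begin{lemma}\label{lem:orth}
For every $U\in\mathcal{A}$ and every $j$, we have $\omega(\uu_j,\uu_i)=0$ for $i<j$, and $\omega(\uu_j,\cc_i)=0$ for $i>j$. In particular, $\uu_1,\ldots,\uu_{2k}$ span an isotropic subspace of $W_k$.
\end{lemma}

\begin{proof}
We use induction on $j$. The matrices $U$ and $U'$ share the vectors $\uu_i$ with $i<j$ and the vectors $\cc_i$ with $i>j$. For $i<j$, the induction hypothesis for $U$ and for $U'$ gives
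\[
\omega(\cc_j(U),\uu_i)=0=\omega(\cc_j(U'),\uu_i).
\]
For $i>j$, we have $\omega(\cc_j(U),\cc_i)=\omega(\cc_j(U'),\cc_i)$, because both matrices are symplectic. Subtracting in each case completes the induction. The last assertion follows from \eqref{eq:W}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}
Each $\uu_j$ has length at most $R$. By Lemma~\ref{lem:orth}, the span of $\uu_1,\ldots,\uu_{2k}$ is an isotropic subspace of $W_k$, so its dimension is at most $k$. Thus $(\uu_1,\ldots,\uu_{2m})\in\mathcal{Z}(R)$.

The tuple $(\uu_1,\ldots,\uu_j,\cc_{j+1},\ldots,\cc_{2m})$ determines the $j$-class of $U$, hence its representative $U'$, and hence $\cc_j=\uu_j+\cc_j(U')$. Taking $j=2m,\ldots,1$ in turn, we recover $U$ from $(\uu_1,\ldots,\uu_{2m})$. Therefore Proposition~\ref{prop:tuples} gives
\[
N_m(\BK)=\#\mathcal{A}\le\#\mathcal{Z}(R)\ll_\varepsilon T^{m(m+1)+\varepsilon},
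\]
and the set $\mathcal{Z}(R)$ does not depend on $\mathbf{K}$. \qed

\section{The sharp bound}\label{sec:sharp}

Theorem~\ref{thm:sharp} requires two refinements. The first uses the relation $\omega(\x_k,\y_k)=1$ to save a factor of order $R/a_k$ in the number of pairs $(\uu_{2k-1},\uu_{2k})$. We keep the notation of Sections~\ref{sec:counting} and~\ref{sec:upper}.

\begin{lemma}\label{lem:generator}
Let $U\in\mathcal{A}$, let $F$ be a flag adapted to $(\uu_1,\ldots,\uu_{2m})$, and let $1\le k\le m$. Then either $\uu_{2k-1}\in\Lambda_{k-1}$, or the image of $\uu_{2k}$ in $\Lambda_k/\Lambda_{k-1}\simeq\Z$ lies in $\{0,\pm2\}$.
\end{lemma}

\begin{proof}
Suppose that $\uu_{2k-1}\notin\Lambda_{k-1}$. As $F$ is adapted, the span of $\uu_1,\ldots,\uu_{2k-1}$ has dimension at least $k$. By \eqref{eq:rank}, that of $\uu_1,\ldots,\uu_{2k-2}$ has dimension at most $k-1$. These two spaces are therefore $\spn(\Lambda_k)$ and $\spn(\Lambda_{k-1})$.

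By Lemma~\ref{lem:orth}, the vectors $\uu_1,\ldots,\uu_{2k-1}$ and $\y_k=\cc_{2k}$ span an isotropic subspace of $W_k$. Its dimension is at most $k$, so $\y_k\in\Lambda_k$. By the same lemma, $\omega(\x_k,\cdot)$ vanishes on $\Lambda_{k-1}$. It thus induces a homomorphism $\Lambda_k/\Lambda_{k-1}\to\Z$ that sends $\y_k$ to $1$, and so $\y_k=\cc_{2k}(U)$ generates $\Lambda_k/\Lambda_{k-1}$.

The representative $U'$ of the $2k$-class of $U$ has the same vectors $\uu_1,\ldots,\uu_{2k-1}$, so the same argument shows that $\cc_{2k}(U')$ generates $\Lambda_k/\Lambda_{k-1}$. Hence the image of $\uu_{2k}$ is a difference of two generators.
\end{proof}

The second refinement replaces Proposition~\ref{prop:flags}. Its proof is Godement's comparison of a sum with an integral; see \cite{borel}.

\begin{lemma}\label{lem:volume}
We have $\sum_{F\in\mathcal{F}(R)}d_mH(F)^{-2}\ll R^m$.
\end{lemma}

\begin{proof}
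Let $G=\Sp_m(\R)$, and let $\mathcal{N}\subset G$ be the group of matrices
\[
\begin{pmatrix}X&XY\\0&(X^t)^{-1}\end{pmatrix},\qquad X\text{ upper unitriangular},\quad Y=Y^t.
\]
Its subgroup $\mathcal{N}(\Z)$ of integer matrices is cocompact. By the Iwasawa decomposition, each $g\in G$ can be written uniquely as
\[
g=\kappa\operatorname{diag}(a_1,\ldots,a_m,a_1^{-1},\ldots,a_m^{-1})\,n,
\]
with $\kappa\in G\cap\mathrm{O}(2m)$, $a_k=a_k(g)>0$ and $n\in\mathcal{N}$. Thus $a_k(g)$ is the distance from the $k$-th column of $g$ to the span of the preceding columns. By \cite[Proposition~8.43]{knapp}, the Haar measure of $G$, which is both left and right invariant, is
\[
dg=\delta(g)\,d\kappa\,\frac{da_1}{a_1}\cdots\frac{da_m}{a_m}\,dn,
\qquad
\delta(g)=\prod_{i<j}\frac{a_i}{a_j}\prod_{i\le j}a_ia_j=\prod_{k=1}^m(a_1\cdots a_k)^2.
\]
Put $\phi(g)=a_1\cdots a_m/\delta(g)$, and let $E\subset G/\mathcal{N}(\Z)$ be the set on which $a_1,\ldots,a_m\le2R$. Then
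\begin{equation}\label{eq:integral}
\int_E\phi(g)\,dg\ll\int_{(0,2R]^m}da_1\cdots da_m=(2R)^m.
\end{equation}

For each flag $F$, choose $\gamma_F\in\Sp_m(\Z)$ whose first $k$ columns generate $\Lambda_k$, for all $k\le m$. To construct it, take a basis $\z_1,\ldots,\z_m$ of $\Lambda_m$ whose first $k$ vectors generate $\Lambda_k$. As $\Lambda_m$ is primitive and $\det\Omega=1$, there are $\w_j\in\Z^{2m}$ with $(\omega(\z_i,\w_j))_{i,j}=I_m$. The vectors $\w_j+\sum_{i<j}\omega(\w_i,\w_j)\z_i$ then serve as the last $m$ columns. The numbers $a_k(\gamma_F)$ are the numbers $a_k$ attached to $F$, so $\phi(\gamma_F)=d_mH(F)^{-2}$.

Fix a compact neighbourhood $\mathcal{U}$ of the identity in $G$ such that $\mathcal{U}^{-1}\mathcal{U}\cap\Sp_m(\Z)=\{I_{2m}\}$ and such that each $h\in\mathcal{U}$ changes lengths by a factor between $1/2$ and $2$. Left multiplication by $h$ then changes each $a_k(g)$ by such a factor. Hence, for $F\in\mathcal{F}(R)$, the coset $h\gamma_F\mathcal{N}(\Z)$ lies in $E$, and $\phi(h\gamma_F)\gg\phi(\gamma_F)$. Distinct pairs $(h,F)$ give distinct cosets, since $h\gamma_F=h'\gamma_{F'}n$ with $n\in\mathcal{N}(\Z)$ forces first $h=h'$ and then $F=F'$. Consequently,
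\[
\sum_{F\in\mathcal{F}(R)}\phi(\gamma_F)\ll\sum_{F\in\mathcal{F}(R)}\int_{\mathcal{U}}\phi(h\gamma_F)\,dh\le\int_E\phi(g)\,dg,
\]
and \eqref{eq:integral} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $F\in\mathcal{F}(R)$ and consider the matrices $U\in\mathcal{A}$ to whose tuple $F$ is adapted. By \eqref{eq:inflag} and Lemma~\ref{lem:generator}, the pair $(\uu_{2k-1},\uu_{2k})$ lies either in $\Lambda_{k-1}\times\Lambda_k$, or in the product of $\Lambda_k$ with one of three fixed translates of $\Lambda_{k-1}$. By Lemma~\ref{lem:points}, it takes at most $4(3R)^{2k-1}/(d_{k-1}d_k)$ values. The tuple determines $U$, by Section~\ref{sec:complete}, so Lemmas~\ref{lem:adapted} and~\ref{lem:volume} give
\[
\#\mathcal{A}\ll\sum_{F\in\mathcal{F}(R)}\prod_{k=1}^m\frac{R^{2k-1}}{d_{k-1}d_k}
=R^{m^2}\sum_{F\in\mathcal{F}(R)}\frac{d_m}{H(F)^2}\ll R^{m^2+m}\ll T^{m(m+1)}.\qedhere
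\]
\end{proof}

\end{document}
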